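\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Special isoparametric hypersurfaces in a Finsler sphere\\ of constant flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isoparametric hypersurface in a Finsler sphere is special if it is a level set of a proper isoparametric function $f$ for which $-f$ is also transnormal. M.~Xu showed that in a Randers sphere of constant flag curvature these are isoparametric hypersurfaces of a round metric. We remove the Randers assumption. For every Finsler metric of constant flag curvature on $S^n$, $n\neq5,7,13,19,31$, every special isoparametric hypersurface is carried by a diffeomorphism of $S^n$ onto an isoparametric hypersurface of the unit sphere. In each of the five remaining dimensions one set of multiplicities is left open. Conversely, every isoparametric hypersurface of the unit sphere is special for an infinite dimensional family of non-Randers metrics of constant flag curvature.
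\end{abstract}

\section{Introduction}

A function $f$ on a Riemannian manifold is {\it isoparametric} when $|\nabla f|$ and $\Delta f$ are constant on its level sets. In the unit sphere, the study of these level sets began with Cartan \cite{Ca}. M\"unzner \cite{Mu} described them by polynomials, and the last cases of their classification were settled in \cite{CCJ,Chi}.

He, Yin and Shen \cite{HYS} carried the notion over to Finsler geometry. Xu \cite{Xu} then considered a Randers sphere $(S^n,F)$ of constant flag curvature with navigation datum $(h,W)$. His main theorem says that a hypersurface tangent to $W$ is isoparametric for $F$ exactly when it is isoparametric for the round metric $h$, and that every isoparametric hypersurface of $h$ occurs for some $W\neq0$. He also characterized these {\it special} hypersurfaces without mentioning $W$: they come from isoparametric functions $f$ such that $-f$ is transnormal. All homogeneous hypersurfaces are special.

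The Randers case has since been completed by He, Dong and Yin \cite{HDY}, Xu, Matveev, Yan and Zhang \cite{XMYZ}, and Chen and He \cite{CH}. These classifications rest on the navigation process. For other Finsler space forms, restrictions on the principal curvatures were found in \cite{HCYR} under a torsion assumption. A general metric of constant flag curvature on $S^n$, such as those of Bryant \cite{Br}, has no round navigation datum with which a hypersurface could be compared.

In this paper we produce the round metric from the hypersurface. Special hypersurfaces are understood in the sense of Definition \ref{special}, which includes a nondegeneracy condition at the focal submanifolds. As usual, $g$ is the number of distinct principal curvatures and $m_1,m_2$ are their multiplicities.

\begin{theorem}\label{main}
Let $F$ be any Finsler metric of constant flag curvature $1$ on $S^n$, $n\geq3$, and let $M$ be a special isoparametric hypersurface, with $m_1\leq m_2$. Unless $(g,m_1,m_2)$ is one of
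\begin{equation}\label{exceptions}
(4,1,1),\quad(4,4,5),\quad(4,6,9),\quad(6,1,1),\quad(6,2,2),
\end{equation}
a diffeomorphism of $S^n$ carries $M$ onto an isoparametric hypersurface of the unit sphere with the same $(g,m_1,m_2)$. In particular there is no exception when $n\neq5,7,13,19,31$.

Conversely, every closed connected isoparametric hypersurface of the unit sphere is special isoparametric for an infinite dimensional family of non-Randers metrics of constant flag curvature $1$.
\end{theorem}

Theorem \ref{main} combines Theorems \ref{thm-diffeo} and \ref{thm-examples}. Nothing is assumed about the S-curvature, the isometry group, the closedness of geodesics or analyticity.

The proof gives more precise information. After a small navigation which keeps $M$ special, $S^n$ embeds in the complex unit sphere so that all geodesics extend holomorphically. In Theorem \ref{thm-polynomial} we show, with no exceptions, that the level sets of $f$ are cut out by a polynomial. In Theorem \ref{thm-normal-form} we transform this polynomial into a real Cartan--M\"unzner polynomial. Theorem \ref{thm-examples} shows that the principal curvatures themselves need not be those of a round hypersurface. It also gives homogeneous hypersurfaces with $g=3$ and $g=6$, which do not exist in non-Riemannian Randers spheres of constant flag curvature \cite{Xu}.

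Two questions remain open. We do not know whether the cases (\ref{exceptions}) are true exceptions. Nor do we know whether the assumption on $-f$ can be dropped, as it can for Randers metrics.

Sections 2 and 3 contain the background and the elementary geometry of special functions. Section 4 constructs the embedding, which serves here as a tool. Sections 5, 6 and 7 contain the analytic, algebraic and topological parts of the classification. Section 8 gives the examples.

\section{Preliminaries}

Finsler metrics are smooth and strongly convex, and need not be reversible. Throughout, $F$ has constant flag curvature $1$ on $S^n$, $n\geq3$. We write $F^*$ for its dual norm and $g_v$ for its fundamental tensor. The open unit disc is $\mathbb D$ and the upper half plane is $\mathbb H$.

\subsection{Geodesics and the antipodal map}

Let $\Sigma$ be the unit tangent bundle, $\gamma_v$ the geodesic with initial velocity $v\in\Sigma$, and $\phi_t$ the geodesic flow. This is the Reeb flow of the Hilbert form $\eta$, the pullback of $g_v(v,\cdot)$. We call $v$ {\it normal} to a submanifold if $g_v(v,\cdot)$ annihilates its tangent space. The space $\ker\eta_v\otimes\C$ is identified with the space of Jacobi fields
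$$J(t)=e^{it}e_+(t)+e^{-it}e_-(t),$$
where $e_\pm$ are complex parallel fields along $\gamma_v$, orthogonal to $\dot\gamma_v$.

All unit speed geodesics minimize up to length $\pi$, and there is an isometry $\psi$, the {\it antipodal map}, with $\gamma_v(t+\pi)=\psi(\gamma_v(t))$; see \cite[Section 2]{BFIMZ}. So closed geodesics are longer than $\pi$. Also $\psi$ has no fixed point, and hence has degree $(-1)^{n+1}$.

\subsection{Navigation by a Killing vector field}

If $W$ is a small Killing field of $F$, then $\tilde F^*(\xi)=F^*(\xi)+\xi(W)$ defines another metric of constant flag curvature $1$. Its geodesics are the curves $e^{tW}\gamma_v(t)$, so its antipodal map is $e^{\pi W}\psi$; see \cite{BFIMZ}. The Randers metrics of constant flag curvature $1$ on $S^n$ are those obtained in this way from a round metric, with $|W|<1$ \cite{BRS}.

\section{Isoparametric functions and special hypersurfaces}

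\subsection{The unit sphere}

Write $q=z\cdot z$ for the standard quadratic form on $\R^{n+1}$ and for its complex bilinear extension. A {\it Cartan--M\"unzner polynomial} is a homogeneous polynomial $\Phi$ of degree $g$ with
\begin{equation}\label{CM}
\nabla\Phi\cdot\nabla\Phi=g^2q^{g-1},\qquad
\Delta\Phi=\tfrac12g^2(m_2-m_1)q^{g/2-1}.
\end{equation}
Here $m_1,m_2$ are positive integers, equal if $g$ is odd, and $n-1=g(m_1+m_2)/2$. We allow complex coefficients. The closed connected isoparametric hypersurfaces of the unit sphere $S^n(1)$ are the regular level sets of the real solutions \cite{Mu}.

We use the following parts of the real classification. For $g=3$, $\Phi$ is a multiple of the determinant on the trace free part of a Jordan algebra of $3\times3$ Hermitian matrices \cite{Ca}. For $g=4$ and multiplicities $(2,2)$, it is an invariant of the adjoint representation of $SO(5)$. For $g=4$ and multiplicities other than $(2,2)$, $(4,5)$, $(6,9)$, it is up to sign of the OT-FKM type
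\begin{equation}\label{FKM}
\Phi=q^2-2\sum_{a=0}^m\mu_a^2,\qquad \mu_a=z\cdot P_az,
\end{equation}
for a symmetric Clifford system $P_0,\dots,P_m$ on $\R^{2l}$ with $l\geq2m$ \cite{CCJ,Chi,FKM}.

We also need the topological restrictions due to M\"unzner, Grove--Halperin and Stolz \cite{Mu,GH,St}. See \cite{Fa} for this generality.

\begin{theorem}\label{topological}
Suppose $S^n$ is the union, along their common boundary, of tubular neighborhoods of two closed connected submanifolds of codimensions $m_1+1,m_2+1\geq2$. Put $g=2(n-1)/(m_1+m_2)$. Then $(g,m_1,m_2)$ is the triple of some isoparametric hypersurface of $S^n(1)$.
\end{theorem}

In particular $g\in\{1,2,3,4,6\}$, and $m_1=m_2\leq2$ if $g=6$. If $g=4$ and $m_1\leq m_2$, then $m_2\geq2m_1-1$ or $(m_1,m_2)$ is one of $(2,2)$, $(3,4)$, $(4,5)$, $(7,8)$, $(6,9)$.

\subsection{A Finsler sphere}

A function $f$ is {\it transnormal} if $F^*(df)$ depends only on $f$. It is {\it isoparametric} if the same holds, in addition, for its Laplacian with respect to $g_{\nabla f}$ \cite{Xu}.

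\begin{definition}\label{special}
A smooth function $f$ on $S^n$ is proper if its only critical points are its minimum set $M_1$ and its maximum set $M_2$, and these are nondegenerate critical manifolds of codimensions $m_1+1,m_2+1\geq2$. It is special if moreover $f$ and $-f$ are transnormal. Its regular level sets are then called special isoparametric hypersurfaces.
\end{definition}

We will see shortly that a special function is isoparametric. The definition covers all hypersurfaces in the main theorem of \cite{Xu}, since a real Cartan--M\"unzner polynomial restricts to a proper function. It also covers the principal orbits of any cohomogeneity one action of a compact connected group of isometries. For the relation between transnormality and nondegeneracy, see \cite{AAD}.

Let $f$ be special. Its level sets are connected, because its regular set is. The function $\int df/F^*(df)$ has dual norm $1$ and is the distance from $M_1$. So the gradient lines of $f$ are the normal geodesics leaving $M_1$, and they arrive normally at $M_2$ after a fixed time $a$. Every unit normal of $M_2$ occurs as a final velocity. The same argument for $-f$ shows that these geodesics return normally to $M_1$ after a further fixed time $b$. Let $L\subset\Sigma$ be the unit normal bundle of $M_1$, and put
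$$\Gamma:L\times\R\to S^n,\qquad\Gamma(v,t)=\gamma_v(t).$$
Then $\phi_{a+b}L=L$, and $\Gamma$ maps each of $L\times(0,a)$ and $L\times(-b,0)$ diffeomorphically onto the regular set.

Diagonalizing a shape operator, we find a basis of $T_vL$ consisting of Jacobi fields $\sin(t-\theta_j)e_j$. So the focal times, counted with multiplicity, are $\pi$-periodic, with total multiplicity $n-1$ in each period. They are also the times $0$ and $a$ modulo $a+b$, with multiplicities $m_1$ and $m_2$. Hence the principal curvatures $\cot(\theta_j-t)$ are constant on each level set, and $f$ is isoparametric. If $g$ of them are distinct, then
$$a+b=2\pi/g,\qquad n-1=g(m_1+m_2)/2,$$
and $m_1=m_2$ when $g$ is odd.

\begin{lemma}\label{involution}
There is a smooth involution $\sigma$ of $L\times\R$ with $\Gamma\circ\sigma=\Gamma$. It covers a decreasing involution $\iota$ of $\R$ with $\iota(0)=0$, $\iota(t+2\pi/g)=\iota(t)-2\pi/g$ and $\iota(t+\pi)=\iota(t)-\pi$.
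\end{lemma}

\begin{proof}
Let $\sigma$ exchange $L\times(0,a)$ and $L\times(-b,0)$ so that $\Gamma\circ\sigma=\Gamma$, and extend it using $\phi_{a+b}$. Near $t=0$, $\Gamma$ lifts to a diffeomorphism onto the space of signed polar coordinates $(\nu,r)$ around $M_1$. There $\sigma$ is $(\nu,r)\mapsto(-\nu,-r)$, so it extends smoothly. The same holds at the other focal times. Finally, $\psi$ maps the level set at time $t$ to the one at time $t+\pi$. So $t\mapsto\iota(t-\pi)+\pi$ and $\iota+2\pi$ are decreasing homeomorphisms which preserve $f\circ\Gamma$ and fix $\pi$. They must agree.
\end{proof}

The isometry $\psi^2$ preserves $f$. So does the torus which is the identity component of the closure of $\{\psi^{2k}\}$. Torsion points are dense in a torus, so its Lie algebra contains arbitrarily small $W$ for which $e^{\pi W}\psi$ has finite order. Navigation by $W$ does not change $F^*(\pm df)$, so $f$ stays special with the same $(g,m_1,m_2)$. {\it In Sections 4--7 we may and do assume that $\psi$ has finite order.}

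\section{Holomorphic coordinates for a Finsler sphere}

The function $f$ plays no role in this section. The construction combines Bryant's complex structure on the space of geodesics \cite{Br}, adapted complex structures \cite{LS} and the blow-down of LeBrun and Mason \cite{LM}. Related constructions are in \cite{BL,LaM}. The argument with rational curves follows the ideas of \cite{CMS,LZ}.

\subsection{A complex cone}

For $w\in\C$, let $\mathcal P_w\subset\ker\eta\otimes\C$ be the kernel of $\vartheta=e_-+we_+$. If $w=e^{2is}$ with $s$ real, it is the complexified kernel of the differential of $v\mapsto\gamma_v(s)$, hence involutive. Involutivity is a polynomial condition on $w$, so it holds for all $w$. Moreover $d\phi_s(\mathcal P_w)=\mathcal P_{e^{-2is}w}$, and $\mathcal P_w\cap\overline{\mathcal P_w}=0$ for $|w|<1$. Therefore $\mathcal P_w$, $\partial_{\bar\zeta}$ and $\partial_{\bar w}$ descend to the $(0,1)$-bundle of a complex structure on
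$$U_0=(\Sigma\times\C\times\mathbb D)/\R,\qquad
[v,\zeta,w]=[\phi_sv,\zeta-s,e^{-2is}w].$$
The group $\C$ acts by translating $\zeta$. A function or form has {\it weight} $d$ if $s\in\C$ multiplies it by $e^{-ids}$. We write $r\star p$ for the action of $i\log r$, which multiplies it by $r^d$.

The holomorphic function $q=we^{-2i\zeta}$ has weight $2$; it will turn out to be the quadratic form of Section 3. The set $\{q=1\}$ consists of the points $[v,t,e^{2it}]$, $t\in\mathbb H$. Taking $t=i\rho$ identifies it with $\Sigma\times(0,\infty)$. Let $X$ be obtained from $\Sigma\times[0,\infty)$ by projecting $\Sigma\times\{0\}$ to $S^n$.

\begin{lemma}
The complex structure extends to $X$, and $S^n\subset X$ is totally real.
\end{lemma}

\begin{proof}
Fix a complexification of $S^n$. By Borel's lemma there is a smooth map $\beta$ from $\Sigma\times[0,\epsilon)$ to it whose Taylor series in $\rho$ is the formal series of $\gamma_v(i\rho)$. Its first two terms are $\gamma_v(0)+i\rho v$, so it is a polar coordinate system around $S^n$.

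Let $k$ be a local holomorphic function on the complexification. As a function of $(v,t)$, $k\circ\beta$ is holomorphic in $t$ to infinite order along the real axis. So are its derivatives along a frame of $\mathcal P_{e^{2it}}$ depending holomorphically on $t$. These derivatives vanish for real $t$, hence vanish there to infinite order. Thus $\bar\partial(k\circ\beta)$ is flat at $\rho=0$. The derivatives of $\beta^{-1}$ grow only like powers of $1/\rho$. So the transported complex structure differs from the given one by a tensor which is flat along $S^n$. It extends smoothly, and is integrable by continuity.
\end{proof}

The element $\pi\in\C$ acts on $X$ by the map induced by $\psi$. We glue $U_0$ to $(X\times\C)/\Z$, where $(\psi x,s)\sim(x,s+\pi)$, along $U_0\setminus\{q=0\}$. The result is a complex manifold $U$ of dimension $n+1$. As $\psi$ has finite order, the action factors through $\C^*$, and $Z=U/\C^*$ is a compact complex orbifold.

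The complement of the connected divisor $\{q=0\}$ fibers over $\C^*$ with fiber $X\simeq S^n$. So it has $b_2=0$, and its fundamental group $\Z$ is generated by a meridian of the divisor. Hence $U$ is simply connected, and the Gysin sequences give $b_2(U)=0$ and $b_2(Z)\leq1$.

Next we show that $Z$ is projective. On $U_0$ the form $d\zeta+\eta$ has type $(1,0)$, so it equals $2i\partial\im\zeta$. Thus $i\partial\bar\partial\im\zeta=-\frac12d\eta$. This form is semipositive, with kernel spanned by $\partial_\zeta$ and $\partial_w$. In particular a strictly convex increasing function of $\rho$ is strictly plurisubharmonic on $X\setminus S^n$.

Take a convex function of $\rho$ which vanishes on a short interval $[0,\epsilon]$, is strictly convex afterwards, and equals $\frac12\log\cosh2\rho$ plus a constant for large $\rho$. Add a small multiple of a cut-off $\psi$-invariant squared distance to $S^n$. The sum is strictly plurisubharmonic on $X$. Extend it by $H(r\star p)=H(p)+\log|r|$. Near $\{q=0\}$ we have
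\begin{equation}\label{potential}
H=\im\zeta+\tfrac12\log(1+|w|^2)+\mathrm{const}.
\end{equation}
So $H$ is smooth on $U$, and its Levi form is positive transversally to the orbits. By Baily's embedding theorem \cite{Ba}, $Z$ is projective, and $U$ is the complement of the vertex $o$ in a normal affine cone $\mathcal C$. The coordinate ring of $\mathcal C$ is spanned by the homogeneous holomorphic functions.

Finally, consider the nowhere zero $(n+1,0)$-form of weight $n+1$
\begin{equation}\label{Theta}
\Theta=(d\zeta+\eta)\wedge e^{-2i\zeta}(dw+2iw\eta)\wedge\det(e^{-i\zeta}\vartheta)
\end{equation}
on $U_0$. On $X\setminus S^n$ we have $\Theta/dq=\pm(dt+\eta)\wedge\det J(t)$. As $t\to0$ this tends to the volume form of $g_v$, a positive multiple of a fixed volume form on $S^n$. Interpolating near $S^n$ with a $\psi$-invariant volume density, we obtain a continuous nowhere zero form of weight $n+1$ on all of $U$, still denoted $\Theta$. In particular $Z$ is a Fano orbifold.

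\begin{lemma}\label{index}
Suppose $x>0$ and $s=2\pi x$ fixes $p\in U$. Write its eigenvalues at $p$ as $e^{-2\pi i\alpha_j}$, with $0<\alpha_j\leq1$. Then $(n+1)x\geq\sum\alpha_j$.
\end{lemma}

\begin{proof}
The eigenvalues of a rotation can be written as $e^{-2\pi i\beta_j}$ with $|\beta_j|\leq\frac12$ and $\sum\beta_j=0$. Suppose $p=[v,\zeta,w]$. Then $\phi_sv=v$, so $x>\frac12$. The coframe in (\ref{Theta}) shows that the $\alpha_j$ are congruent modulo $1$ to $0$, $2x$ and the $n-1$ numbers $x+\beta_j$, where the $\beta_j$ come from parallel transport around $\gamma_v$. Hence
$$(n+1)x-\sum\alpha_j=(\lceil2x\rceil-2)+\sum(\lceil x+\beta_j\rceil-1)\geq0.$$
Otherwise we may take $p\in S^n$. Then $s=k\pi$ with $k\geq2$, and the derivative is $1\oplus d\psi^k$. It is $(-1)^k$ times a rotation. So the difference is a sum of $n+1$ terms $\lceil x+\beta_j\rceil-1\geq0$.
\end{proof}

\subsection{Smoothness of the vertex}

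Call a nonconstant polynomial map $c:\C\to U$ a {\it line}. Every Fano orbifold receives a nonconstant morphism from a projective line with at most one orbifold point \cite[Proposition 2.6]{LZ}. Since $\C^*$-bundles over $\C$ are trivial, lines exist.

The {\it growth} of a line is the number $x>0$ for which $y^{-x}\star c(y)$ has a limit $p\in U$ as $y\to+\infty$. It is the maximum of $\deg(u\circ c)/\mathrm{wt}(u)$ over homogeneous generators $u$ of the coordinate ring. So growths form a discrete set, and $2\pi x$ fixes $p$. Fix a line of least growth, with data $(x,p)$. The polynomial maps $\C\to\mathcal C$ with these data form an affine variety. Let $\mathcal W$ be an irreducible component containing our line.

Firstly, we estimate $\dim\mathcal W$. Choose coordinates $\xi_j$ centered at $p$ which diagonalize the action of $2\pi x$. The fiber coordinates
\begin{equation}\label{chart}
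y^{\alpha_j}\xi_j(y^{-x}\star\,\cdot\,)
\end{equation}
extend the projection $\C\times U\to\C$ to a submersion onto $\mathbb P^1$. Its holomorphic sections are the lines with data $(x,p)$. By evaluating $\Theta$ in these coordinates, we see that the normal bundle $\mathcal E$ of a section has degree $(n+1)x-\sum\alpha_j$. The standard deformation estimate and Lemma \ref{index} give
$$\dim\mathcal W\geq\chi(\mathcal E)=n+1+\deg\mathcal E\geq n+1.$$

Secondly, we show that $\mathrm{ev}:\mathcal W\to\mathcal C$, $c\mapsto c(0)$, is finite. Translations of $y$ preserve $\mathcal W$. So do the scalings $c\mapsto r\star c(r^{-1/x}y)$, which contract $\mathcal W$ to $c_0(y)=y^x\star p$. As $\mathrm{ev}$ is equivariant, it suffices to show that $c(0)=o$ implies $c=c_0$.

Let $\mathbf u$ be a tuple of functions of a common weight $d$ which vanishes only at $o$. Let $k\geq1$ be the order of $\mathbf u\circ c$ at $0$, and approximate $c$ by lines $c_\nu\in\mathcal W$. By Hurwitz's theorem, the maps $[\mathbf u\circ c_\nu]$ to projective space are not a normal family at $0$. Zalcman's lemma gives $y_\nu\to0$ and $\epsilon_\nu\to0$ such that $[\mathbf u\circ c_\nu(y_\nu+\epsilon_\nu y)]$ converges locally uniformly to a nonconstant map. After normalizing by the $\C^*$-action, we obtain a limit line. A generic linear combination of the entries of $\mathbf u\circ c_\nu$ has only $k$ zeros near $0$, so this line has growth at most $k/d$. By minimality $k\geq dx$. Hence $\mathbf u\circ c=y^{dx}\mathbf u(p)$, and $c=c_0$.

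It follows that $\mathrm{ev}$ is onto and $\deg\mathcal E=0$. For a general $c\in\mathcal W$, the sections of $\mathcal E$ span its fiber at $0$. So $\mathcal E$ is trivial.

Thirdly, we produce a vector field. The vectors $c'(0)$ form an irreducible finite branched cover $\mathcal V\subset TU$ of $U$, say of degree $e$. The polynomial $\prod_{\delta\in\mathcal V_u}(T-\delta)$, with multiplicities, has coefficients which are holomorphic sections of the bundles $\Sym^kTU$. Restrict it to a general line $c$. By scaling, its roots near $y=\infty$ have components $y^{\alpha_j-1}d\xi_j(\delta)$ in the chart (\ref{chart}), where $\delta$ lies over $y^{-x}\star c(y)$. These are bounded. As $\mathcal E$ is trivial, the polynomial is constant along $c$. So it has $e$ distinct roots at every point of $c(\C)$ and, letting $y\to\infty$, at $p$.

Thus the invariant subvariety over which $\mathcal V$ has fewer than $e$ points misses a complete curve in $Z$. Since $b_2(Z)=1$, it has codimension at least two. Its complement is simply connected, so $e=1$.

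We have found a holomorphic vector field on $U$ whose integral curves are the members of $\mathcal W$. It acts on the coordinate ring and lowers weights by $1/x$. So it is locally nilpotent and generates automorphisms of $\mathcal C$. These move $o$ along $c_0$ into $U$. Therefore $o$ is a smooth point, and $\mathcal C=\C^{n+1}$ with homogeneous coordinates $z_j$ of positive weights $\lambda_j$.

The weighted homogeneous polynomial $q$ has no critical point in $U$, and its Milnor fiber is $X\simeq S^n$. Its Milnor number is therefore $1$. By the equivariant Morse lemma, we can choose the coordinates so that $q$ is a nondegenerate quadratic form. Put $u(v,w)=z([v,0,w])$. This is holomorphic in $w$ and has smooth boundary values. We have proved the following.

\begin{theorem}\label{thm-embedding}
There are weights $\lambda_j>0$, a form $q=\sum z_jz_{j'}$, where $j\mapsto j'$ is an involution with $\lambda_j+\lambda_{j'}=2$, and a totally real embedding $z:S^n\to X=\{q=1\}\subset\C^{n+1}$ with the following properties. The map $z$ is a homotopy equivalence, and
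$$z_j(\gamma_v(t))=e^{-i\lambda_jt}u_j(v,e^{2it}),$$
where $u$ is smooth on $\Sigma\times\overline{\mathbb D}$ and holomorphic in its second variable.
\end{theorem}

\section{Special isoparametric functions and polynomials}

We return to a special function $f$. Two normal geodesics pass through each regular point, one for $f$ and one for $-f$. We will glue the two half planes which they bound and apply Liouville's theorem.

Glue two copies of $\overline{\mathbb H}/\frac{2\pi}{g}\Z$ by $\iota$. By smooth conformal welding, the result is the cylinder $\C/\frac{2\pi}g\Z$, and the exchange of the two copies is a holomorphic involution. So there is a unique smooth embedding $\tau:\overline{\mathbb H}\to\C$, holomorphic in $\mathbb H$, with
$$\tau(t+2\pi/g)=\tau(t)+2\pi/g,\qquad\tau(\iota(t))=-\tau(t)\quad(t\in\R).$$
The regions $\pm\tau(\overline{\mathbb H})$ cover $\C$ and meet along $\tau(\R)$. The difference $\tau(t)-t$ has a limit at $i\infty$. We have $\tau(0)=0$ and $\tau(a)=\pi/g$. Uniqueness and Lemma \ref{involution} give $\tau(t+\pi)=\tau(t)+\pi$.

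The function $\varphi=\cos g\tau$ descends to $S^n$ and has the same level sets as $f$. It is a smooth function of $f$, by Whitney's theorem on even functions and the nondegeneracy of $f$.

We identify functions on $S^n$ with their pullbacks by $\Gamma$. Say that a function $k$ on $L\times\R$ has {\it type} $d$ if
$$k(v,t)=e^{-idt}\tilde k(v,e^{2it}),$$
with $\tilde k$ smooth on $L\times\overline{\mathbb D}$ and holomorphic in $w$. We call $\tilde k(\cdot,0)$ its {\it leading coefficient}. This vanishes exactly when $k$ also has type $d-2$. For example, $z_j$ has type $\lambda_j$, $e^{\mp i\tau}$ has type $\pm1$, and $\varphi$ has type $g$.

Firstly, we differentiate these functions. Suppose $k$ has type $d$, and $dk$ is the pullback of a smooth covector field along $\Gamma$. This holds for functions on $S^n$. It also holds for functions of $t$, since $dt$ is the pullback of $g_{\dot\gamma}(\dot\gamma,\cdot)$. The cone $\R_+\star z(S^n)$ is totally real of dimension $n+1$. So smooth functions $\partial_jk$, depending on the chosen $d$, are defined by
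$$d(r^dk)=\sum_jr^{d-\lambda_j}\,\partial_jk\;d(r^{\lambda_j}z_j).$$
If $k$ is a function on $S^n$, so are the $\partial_jk$. Comparing the terms in $dr$ gives
\begin{equation}\label{Euler}
d\cdot k=\sum_j\lambda_jz_j\,\partial_jk.
\end{equation}

\begin{lemma}\label{derivative}
The function $\partial_jk$ has type $d-\lambda_j$.
\end{lemma}

\begin{proof}
Under $L\times\C\times\overline{\mathbb D}\to\C^{n+1}$, the form $dz_0\wedge\dots\wedge dz_n$ pulls back to $e^{-i(n+1)\zeta}d\zeta\wedge dw\wedge\omega(w)$. Here $\omega(w)$ is a top degree form on $L$, holomorphic in $w$. Evaluate $\det\vartheta$ on the basis $\sin(t-\theta_j)e_j$ when $|w|<1$, and the Jacobian of $\Gamma$ when $|w|=1$. This shows that $\omega(w)$ is $\prod_j(w-e^{2i\theta_j})$ times a form without zeros on $L\times\overline{\mathbb D}$.

By Cramer's rule, $e^{i(d-\lambda_j)t}\partial_jk$ is the boundary value of $N/\prod_j(w-e^{2i\theta_j})$, where $N$ is holomorphic in $w$ and smooth up to the boundary. As $\partial_jk$ is smooth, $N$ vanishes to the required orders at the points $e^{2i\theta_j}$. So the quotient is smooth on $L\times\overline{\mathbb D}$.
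\end{proof}

Secondly, we integrate over the level sets. Let $\Omega$ be the standard holomorphic volume form of $X$. Up to a constant, $\Gamma^*\Omega=e^{-i(n-1)t}dt\wedge\omega(e^{2it})$. Define $I_k$ on the curve $\tau(\R)$ by $\int_Lk\,\Gamma^*\Omega=I_k(\tau)\,d\tau$.

\begin{lemma}\label{moment}
Suppose $k$ has type $d$ and $k\circ\sigma$ has type $d'$. Then $I_k$ extends to an entire function. It is $O(e^{(d+n-1)|\im\tau|})$ above $\tau(\R)$ and $O(e^{(d'+n-1)|\im\tau|})$ below it. If $d+d'<2-2n$, then $\int_L\tilde k(\cdot,0)\,\omega(0)=0$.
\end{lemma}

\begin{proof}
Both $I_k$ and $I_{k\circ\sigma}$ extend to $\tau(\overline{\mathbb H})$, with the stated bounds. Since $\Gamma\circ\sigma=\Gamma$, we have $I_k(-\tau)=\pm I_{k\circ\sigma}(\tau)$ on $\tau(\R)$. Morera's theorem gives the entire extension. If $d+d'<2-2n$, then $e^{i(d+n-1)\tau}I_k$ is bounded and tends to $0$ at $-i\infty$, so it vanishes. Its limit at $+i\infty$ is a nonzero multiple of the integral in question.
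\end{proof}

\begin{lemma}\label{density}
Polynomials in $u(\cdot,0)$ are uniformly dense in the continuous functions on $L$.
\end{lemma}

\begin{proof}
By (\ref{potential}), $u(L,0)$ lies in a level set of $H$. This level set bounds a smooth strictly pseudoconvex domain in $\C^{n+1}$, invariant under the circle action. The submanifold $u(L,0)$ is complex tangential, because $\eta|_L=0$. Every continuous function on a compact complex tangential submanifold of such a boundary extends to a function holomorphic in the domain and continuous on its closure \cite{Ru}. The Fej\'er means of the extension under the circle action are polynomials, and they converge uniformly.
\end{proof}

Thirdly, we come to the key step.

\begin{lemma}\label{rigidity}
A smooth function $k$ on $S^n$ of type $d$ is the restriction of a polynomial of weight $d$.
\end{lemma}

\begin{proof}
It is enough to show that $k=0$ when $d<0$. Indeed, Lemma \ref{derivative} then shows that functions of type $0$ on $S^n$ are constant, and (\ref{Euler}) gives the general case by induction.

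Regard both $\varepsilon_\pm=e^{\mp i\tau}$ as functions of type $1$, and put $z_j^\pm=\frac12\varepsilon_\pm\partial_{j'}\varepsilon_\mp$. Differentiating $q=(r\varepsilon_+)(r\varepsilon_-)$ gives $z_j=z_j^++z_j^-$. Since $\varepsilon_-$ also has type $-1$, the function $z_j^-$ has type $\lambda_j-2$. So $z_j^+$ has type $\lambda_j$ and the same leading coefficient as $z_j$, while $z_j^+\circ\sigma=z_j^-$ has type $\lambda_j-2$.

Let $d<0$. All derivatives of $k$ have negative type, so we can iterate (\ref{Euler}). For every $N$ we get $k=\sum_{|\alpha|=N}c_\alpha z^\alpha\partial^\alpha k$ with constants $c_\alpha$. For a monomial $Q$ of weight $e$, put
$$k_N=Q(z)\sum_{|\alpha|=N}c_\alpha(z^+)^\alpha\,\partial^\alpha k.$$
This function has type $d+e$ and the same leading coefficient as $Q(z)k$. But $k_N\circ\sigma$ has type $d+e-2N$. For large $N$, Lemma \ref{moment} gives
$$\int_LQ(u(\cdot,0))\,\tilde k(\cdot,0)\,\omega(0)=0.$$
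By Lemma \ref{density}, $\tilde k(\cdot,0)=0$. So $k$ has type $d-2$. Repeating the argument, $\tilde k$ vanishes to infinite order at $w=0$, and $k=0$.
\end{proof}

In particular $\varphi=\Phi\circ z$ for a polynomial $\Phi$ of weight $g$.

Finally, we find the equations satisfied by $\Phi$. Put $\varpi(\tau)=\sin^{m_1}(g\tau/2)\cos^{m_2}(g\tau/2)$. Let $p_k$ be the Jacobi polynomials for which the $p_k(\cos g\tau)$ are orthogonal with respect to $\varpi\,d\tau$ on $[0,\pi/g]$. Let $Q$ be a polynomial of weight $d$. At $0$ and $\pi/g$, the function $I_Q$ vanishes at least to the same orders as $\varpi$, and it has the same parity under the reflections in these points. Both facts follow from the vanishing orders of the Jacobian of $\Gamma$. By the bounds in Lemma \ref{moment},
\begin{equation}\label{average}
I_Q/\varpi\ \text{ is a polynomial in }\cos g\tau\text{ of degree at most }d/g.
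\end{equation}

Write $\langle Q\rangle=\int_{z(S^n)}Q\Omega\big/\int_{z(S^n)}\Omega$. By Stokes' theorem this is the mean of $Q$ over the real unit sphere, in any orthonormal coordinates for $q$. By (\ref{average}) and Cauchy's theorem,
\begin{equation}\label{orthogonal}
\langle Q\,p_k(\Phi)\rangle=0\quad\text{if }\mathrm{wt}(Q)<gk,\qquad\langle p_k(\Phi)^2\rangle\neq0.
\end{equation}

The vector field $A=\sum(\lambda_j-1)z_j\partial/\partial z_j$ lies in $so(n+1,\C)$. It has eigenvalue $d-e$ on polynomials of weight $d$ and ordinary degree $e$, and the mean vanishes on its nonzero eigenspaces. Let $\Phi_e$ be the part of $\Phi$ of degree $e$. If $e<g$, a form $Q$ of degree $e$ and eigenvalue $e-g$ has weight less than $g$. So (\ref{orthogonal}) with $k=1$ gives $\langle Q\Phi_e\rangle=0$. The pairing on forms of degree $e$ is nondegenerate, hence $\Phi_e=0$.

The $A$-invariant part of $p_k(\Phi)$ is therefore $p_k(\Phi_g)$. By (\ref{orthogonal}) it is nonzero on $X$ and orthogonal to all polynomials of degree less than $gk$. So it is a spherical harmonic, with eigenvalue $-gk(gk+n-1)$. The operator $\varpi^{-1}\partial_\tau\varpi\partial_\tau$ has the same eigenvalue on $p_k(\cos g\tau)$. Comparing the cases $k=1,2$, we obtain on $X$
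$$\nabla^X\Phi_g\cdot\nabla^X\Phi_g=g^2(1-\Phi_g^2),\qquad
\Delta^X\Phi_g=-g(g+n-1)\Phi_g+\tfrac12g^2(m_2-m_1).$$
These are the equations (\ref{CM}). We collect the results of this section.

\begin{theorem}\label{thm-polynomial}
For every special function $f$, the function $\cos g\tau$, which has the same level sets as $f$, equals $\Phi\circ z$ for a polynomial $\Phi=\Phi_g+\Phi_{g+1}+\cdots$ of weight $g$. Its lowest part $\Phi_g$ is a complex Cartan--M\"unzner polynomial with the same $(g,m_1,m_2)$ as $f$.
\end{theorem}

\section{Complex Cartan--M\"unzner polynomials}

We now make $\Phi_g$ real and remove the higher terms. In Lemmas \ref{complex-geometry}--\ref{ideal}, $\Phi$ denotes a Cartan--M\"unzner polynomial whose triple is one of those in Theorem \ref{topological}.

\subsection{Real forms}

Let $X_1$ and $X_2$ be the critical sets of $\Phi|_X$ at the levels $1$ and $-1$. By (\ref{CM}) there are no other critical points. M\"unzner's picture remains valid over $\C$, where a unit vector means a vector with $\xi\cdot\xi=1$.

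\begin{lemma}\label{complex-geometry}
Each $X_i$ is a connected submanifold of codimension $m_i+1$. Along it, the Hessian of $\Phi|_X$ is $\mp g^2$ times the orthogonal projection to the normal space. Let $\tilde X$ be the unit normal bundle of $X_1$. For $(x,\xi)\in\tilde X$, the circle $c(\tau)=x\cos\tau+\xi\sin\tau$ satisfies
\begin{equation}\label{circle}
\Phi(c)=\cos g\tau,\qquad\nabla^X\Phi=-g\sin(g\tau)\,c'.
\end{equation}
These circles identify $\tilde X$ with each regular level set, and with the unit normal bundle of $X_2$. The shape operator $S_\xi$ of $X_1$ is diagonalizable. Its eigenvalues are $\cot(j\pi/g)$, $0<j<g$, with multiplicities $m_2,m_1,m_2,\dots$
\end{lemma}

\begin{proof}
At a critical point, (\ref{CM}) shows that $\mathrm{Hess}^2=\mp g^2\mathrm{Hess}$ and determines the trace. This gives the Hessian. By the splitting lemma, $1\mp\Phi=w\cdot w+k(y)$ locally, with $k$ of order at least $3$. By (\ref{CM}), $k$ lies in the square of the ideal generated by its derivatives. This forces $k=0$, so $X_i$ is smooth.

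Where $\Phi\neq\pm1$, the function $g^{-1}\arccos\Phi$ has unit gradient, so its gradient lines are great circles. They satisfy (\ref{circle}) for all $\tau$ by continuation, and hence meet $X_1$ and $X_2$ normally. The set of unit normals whose circles satisfy (\ref{circle}) is closed. It is open by invariance of domain. It meets every component of the unit normal bundle, since the real gradient flow of $\pm\Phi$ attracts a neighborhood of each point of $X_i$ to $X_i$. So it is the whole bundle.

The monodromy of $\Phi$ over $\C\setminus\{\pm1\}$ is generated by the maps $\xi\mapsto-\xi$ on the two normal bundles, which preserve components. As $X\setminus\Phi^{-1}(\pm1)$ is connected, so is $\tilde X$. Finally, the eigenspace of $S_\xi$ for $\cot(j\pi/g)$ is the kernel of the differential of $(x,\xi)\mapsto c(j\pi/g)$. These kernels have the stated dimensions, which add up to $\dim X_1$.
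\end{proof}

\begin{lemma}\label{real}
If $g\leq4$ and $\{m_1,m_2\}\neq\{6,9\}$, then $\Phi$ is equivalent under $O(n+1,\C)$ to a real polynomial.
\end{lemma}

\begin{proof}
For $g\leq2$ this is linear algebra. Otherwise assume $m_1\leq m_2$. By Theorem \ref{topological}, one of the following two cases occurs.

{\bf Case 1: $m_2-m_1\leq2$.} Following the Kempf--Ness method, take a point $P+iV$ of least Hermitian norm in the closure of the orbit of $\Phi$, with $P$ and $V$ real. It satisfies (\ref{CM}). We view polynomials as symmetric tensors, with the tensor inner product, and write $P*V=g^{-2}\nabla P\cdot\nabla V$. Then
$$P*P=q^{g-1}+V*V,\qquad P*V=0,\qquad\Delta V=0,\qquad V\perp so(n+1)P.$$
Let $G_k$ be the tensor obtained by contracting $k$ indices of $P$ with $k$ indices of $V$, and put $G=G_{g-2}$. Applying $\Delta$ to $P*V=0$ gives $\Sym G=0$ if $g=3$, and $\Sym G=-\frac29(m_2-m_1)V$ if $g=4$. It also shows that the symmetric part of the matrix $G_{g-1}$ vanishes. Its skew part vanishes because $V\perp so(n+1)P$.

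The tensor $G$ has two symmetric pairs of indices. Let $G^s$ be obtained by exchanging one index of each pair, and $G^t$ by exchanging the pairs. Then $6\Sym G=G+4G^s+G^t$. Since $|\frac12(G+G^t)|\geq|\Sym G|$, we get $\langle G,G^s\rangle\leq|\Sym G|^2$.

Now expand $\langle P*P,V*V\rangle$ as an average over the ways of matching indices. For $g=4$,
$$8|V|^2=20\langle q^3,V*V\rangle\leq20\langle P*P,V*V\rangle
=2|G_3|^2+18\langle G,G^s\rangle\leq\tfrac89(m_2-m_1)^2|V|^2.$$
For $g=3$,
$$4|V|^2=6\langle q^2,V*V\rangle\leq6\langle P*P,V*V\rangle=2|G_2|^2+4\langle G,G^s\rangle\leq0.$$
In both cases $V=0$.

The same inequalities show that a solution $V$ of the linearization of (\ref{CM}) at $P$ vanishes if it is orthogonal to $so(n+1)P$. So the orbit of $P$ is open in the variety of solutions of (\ref{CM}). It meets the closure of the orbit of $\Phi$, and therefore contains $\Phi$.

{\bf Case 2: $g=4$, $m_2\geq2m_1-1$ and $m_2>m_1$.} Fix $e\in X_1$ and write $z=te+y+w$, with $y$ tangent and $w$ normal to $X_1$. Let $\mathbf p(y)$ be the second fundamental form, a tuple of $m_1+1$ quadrics in $m_1+2m_2$ variables. We first show that it is a regular sequence, by a dimension count modelled on \cite{CCJ}.

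The differential of $\mathbf p$ drops rank on the union of the spaces $\ker S_\nu$, $\nu\neq0$. The non-null $\nu$ contribute a set of dimension at most $2m_1$. A null vector can be written as $\nu=\xi+i\xi'$ with $\xi,\xi'$ orthonormal. Let $E_\pm,E_0$ be the eigenspaces of $S_\xi$. Polarizing $S_\xi^3=(\xi\cdot\xi)S_\xi$ shows that the diagonal blocks of $S_{\xi'}$ vanish. So $\ker S_\nu\cap E_+=0$, and $\dim\ker S_\nu\leq m_1+m_2$.

Suppose equality holds and $\mathbf p=0$ on $\ker S_\nu$. Then this kernel is maximal isotropic for $S_\xi$, so it contains $E_0$. Thus $S_{\xi'}$ kills $E_0$ and is an involution exchanging $E_+$ and $E_-$. For $v\in E_-$, the vector $y=v-iS_{\xi'}v$ then lies in the kernel and has $y\cdot S_\xi y=-2v\cdot v$. This is a contradiction.

So the null $\nu$ contribute to $\{\mathbf p=0\}$ a set of dimension at most $(m_1-1)+(m_1+m_2-1)$. Both contributions are less than $2m_2$. Hence $\{\mathbf p=0\}$ has the expected dimension $2m_2-1$. It follows also that $(2tw-\mathbf p,t)$ is a regular sequence.

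Next we write $B=(q^2-\Phi)/2$ as a sum of squares. Set $t=1$, and give $y$ order $1$ and $w$ order $2$. The cone over $X_1$ is a graph $w=\mathbf p/2+O(|y|^3)$, on which $B$ and $dB$ vanish. By Lemma \ref{complex-geometry}, $B=\mu\cdot\mu+R$, where $\mu=2tw-\mathbf p$ and $R$ has order $k\geq5$. Let $R_k$ be the part of order $k$. On the graph, $\partial_wB=0$ gives $\mu=O(|y|^{k-2})$. Then $B=0$ gives $R=O(|y|^{2k-4})$, so $R_k(y,\mathbf p/2)=0$. As $t$ is not a zero divisor modulo $(2tw-\mathbf p)$, we get $R_k=(2tw-\mathbf p)\cdot\delta$ with quadrics $\delta$ of order $k-2$. Replacing $\mu$ by $\mu+\delta/2$ raises the order of $R$, and the argument can be repeated. A nonzero quartic has order at most $8$. So eventually $B=\sum\mu_a^2$, where $\mu_a=z\cdot P_az$ with $P_a$ symmetric.

The $\mu_a$ vanish on $X_1$ near $e$, hence on all of $X_1$. The Hessian of $B$ shows that the $P_ax$ form an orthonormal basis of the normal space at every $x\in X_1$. Let $\xi$ be a unit vector and $P_\xi=\sum\xi_aP_a$. By (\ref{circle}) at $\tau=\pi/2$, the point $x'=P_\xi x$ lies in $X_1$ and $x$ is normal there. So
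$$x=\sum(x\cdot P_ax')P_ax'=P_\xi^2x.$$
The normal circles cover a dense set and each is spanned by two points of $X_1$, so $X_1$ spans $\C^{n+1}$. Hence $P_\xi^2=1$. The $P_a$ therefore generate a finite subgroup of $O(n+1,\C)$, which is conjugate into $O(n+1,\R)$.
\end{proof}

\subsection{The higher terms}

\begin{lemma}\label{ideal}
Let $\Phi$ be real, with $g\leq4$. If $g=4$, assume $\{m_1,m_2\}\neq\{4,5\},\{6,9\}$. If a homogeneous polynomial $V$ vanishes on both real focal submanifolds, then $V=Y\Phi$ for a polynomial vector field $Y$ with $Yq=0$.
\end{lemma}

\begin{proof}
Since $X_i$ is connected, $V$ vanishes on $X_1\cup X_2$. For $\Phi=z_0$ it lies in the ideal $(z_1,\dots,z_n)$. For $\Phi=x\cdot x-y\cdot y$ it lies in the ideal $(x_iy_j)$. In both cases the generators are derivatives of $\Phi$ along rotations. Three cases remain.

{\bf Case 1: $g=3$.} Let $u^\#$ be the adjugate in the Jordan algebra. The focal cones consist of the trace free parts of rank one elements. The ideal of the rank one elements is generated by the entries of $u^\#$, by Kostant's theorem on highest weight orbits (see \cite{Li}). So $V(x)=\langle(x+t1)^\#,Y(x,t)\rangle$ for trace free $x$.

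We have $\langle u^\#,b\circ u\rangle=0$ for trace free $b$. Hence a term $tb$ in $Y$ can be replaced by $-b\circ x$. This reduces $Y$ to $Y_0(x)+k(x,t)1$ with $Y_0$ trace free, and then
$$V=\langle x^\#,Y_0\rangle-t\langle x,Y_0\rangle+(3t^2-q/2)k.$$
Comparing powers of $t$ gives $k=0$, $Y_0q=0$ and $V=Y_0\det$.

{\bf Case 2: the adjoint representation of $SO(5)$.} Let $\mathcal O$ be the polynomial ring and $\mathcal Q$ the cokernel of $Y\mapsto(Yq,Y\Phi)$. A polynomial vector field which kills the invariants has the form $[x,Y'(x)]$ \cite{Di}. The polynomial maps commuting with $x$ are freely generated by the gradients of the basic invariants \cite{Ko}. So there is an exact sequence
$$0\to\mathcal O^2\to\mathcal O^{10}\to\mathcal O^{10}\to\mathcal O^2\to\mathcal Q\to0,$$
and the associated primes of $\mathcal Q$ have height at most $3$. The support of $\mathcal Q$ meets $\{q=0\}$ in the irregular nilpotent elements, which have codimension $4$. So $q$ is not a zero divisor on $\mathcal Q$. By Lemma \ref{complex-geometry}, the class of $(0,V)$ vanishes where $q\neq0$. Hence it vanishes.

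{\bf Case 3: $\Phi$ is given by (\ref{FKM}), with $l\geq2m$.} The differential of $\mu$ drops rank on the spaces $\ker P_\nu$ with $\nu$ null. These have dimension $l$, and $\mu$ does not vanish identically on them, by the computation in Lemma \ref{real}. Since $l+m-2<2l-m-1$, the ideal $(\mu)$ is a generically reduced complete intersection. So it is radical.

A component of $\{\mu=0\}$ on which $q\not\equiv0$ is the closed cone over $X_1$. At a general point $x$ of any other component, $dq$ is a combination of the $d\mu_a$. This means $P_\xi x=x$ for a unit vector $\xi$. The variety of such pairs $(\xi,x)$ is irreducible, and its real points are Zariski dense and lie over the second focal cone. So $V$ vanishes on $\{\mu=0\}$, and $V=\sum\mu_aV_a$. Since $P_\xi x=x$ implies $\mu(x)=q(x)\xi$, the tuple $(V_*,V_0,\dots,V_m)$ with $V_*=0$ satisfies
\begin{equation}\label{tuple}
V_*(x)=\sum\xi_aV_a(x)\quad\text{whenever }P_\xi x=x,\ \xi\cdot\xi=1.
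\end{equation}
It suffices to show that every tuple of forms of degree $d$ satisfying (\ref{tuple}) lies in the image of $D:Y\mapsto(x\cdot Y,P_0x\cdot Y,\dots,P_mx\cdot Y)$.

Put $P_*=1$. The matrices $P_a$ and $P_aP_b$, $a\neq b$, span a copy of $so(m+2,\C)$. It acts on $x$ by spin representations and on the index of a tuple by the vector representation. The map $D$ is equivariant and the condition (\ref{tuple}) is invariant. Use the inner product in which multiplication by $x_j$ is adjoint to $\partial/\partial x_j$. Then
$$(DD^*V)_\alpha=d\cdot V_\alpha+\sum_{\beta\neq\alpha}(P_\beta P_\alpha x)\cdot\nabla V_\beta.$$
So $DD^*=d-2\mathcal K$, where $\mathcal K$ is the mixed term of the Casimir operator on the tensor product.

Take $P_0/2$ as the first Cartan element. On the tensor product of $\C^{m+2}$ with an irreducible module of highest weight $\kappa$, the operator $\mathcal K$ equals $\kappa_1$ on the Cartan component and is smaller on the other components. For forms of degree $d$ we have $\kappa_1\leq d/2$. Equality holds only if the highest weight vector depends only on the component of $x$ in $\ker(P_0-1)$. So $\ker D^*$ is generated, as a module, by the tuples $(1,-1,0,\dots,0)(y\cdot x)^d$ with $P_0y=y$. These represent the functionals $V_*(y)-V_0(y)$, which vanish on the solutions of (\ref{tuple}). Those solutions are therefore orthogonal to $\ker D^*$, and lie in the image of $D$.
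\end{proof}

Return to the polynomial $\Phi$ of Theorem \ref{thm-polynomial}, under the assumptions on $(g,m_1,m_2)$ in Lemma \ref{ideal}. By Lemma \ref{real}, whose restriction concerns only $g=4$, we can compute means on a real unit sphere on which $\Phi_g$ is real.

Let $V=\Phi_{g+j}$ be the first nonzero higher term. The part of $p_k(\Phi)$ with $A$-eigenvalue $-j$ is $p_k'(\Phi_g)V$. By (\ref{orthogonal}), every polynomial $Q$ satisfies $\langle QVp_k'(\Phi_g)\rangle=0$ for all large $k$. Take $Q=\bar V$, and let $r(s)$ be the mean of $|V|^2$ over the level set $\{\Phi_g=s\}$. This is a polynomial, by (\ref{average}) for the round metric. The $p_k'$ are the orthogonal polynomials for the Jacobi weight multiplied by $1-s^2$, and $r/(1-s^2)$ is orthogonal to almost all of them. So $r/(1-s^2)$ is a polynomial. Thus $r(\pm1)=0$, and $V$ vanishes on both focal submanifolds.

Lemma \ref{ideal} gives $V=Y\Phi_g$ with $Yq=0$. Taking homogeneous components, we may assume that $Y$ preserves weights and raises degrees by $j$. Then $Y$ is locally nilpotent, and $\exp(-Y)$ is a polynomial automorphism which preserves $q$ and the weights. It removes $V$ from $\Phi$ and leaves the lower terms unchanged. Polynomials of weight $g$ have bounded degree, so finitely many such steps prove the following.

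\begin{theorem}\label{thm-normal-form}
Let $f$ be special with $g\leq4$. If $g=4$, assume $\{m_1,m_2\}\neq\{4,5\},\{6,9\}$. Then the embedding of Theorem \ref{thm-embedding} can be chosen so that $\cos g\tau=\Phi\circ z$, where $\Phi$ is a real Cartan--M\"unzner polynomial in suitable orthonormal coordinates for $q$.
\end{theorem}

\section{Comparison with the unit sphere}

We keep the notation of Theorem \ref{thm-normal-form} and Lemma \ref{complex-geometry}. The hypersurface $M$ divides $S^n$ into tubular neighborhoods $D_1$ and $D_2$ of $M_1$ and $M_2$. A superscript $h$ marks the corresponding objects for $\Phi$ on the real unit sphere.

Firstly, the diagram $M_1^h\leftarrow L^h\to M_2^h$ includes into $X_1\leftarrow\tilde X\to X_2$ by homotopy equivalences. To see this, consider the proper function $|z|^2$ on $X_i$ or on $\{\Phi=0\}\cap X\cong\tilde X$. Its minimum set is the real locus, and this minimum is nondegenerate. At a non-real critical point $z$, the real plane spanned by $z$ and $\bar z$ would contain a normal vector, hence a normal circle through $z$. On this circle $\Phi=\cos g(s+s_0)$, where $s$ is the complexified arc length of its real points. The constant $s_0$ is real because $\Phi$ is. So $\Phi$ takes the values $0,\pm1$ only at real points of the circle, a contradiction.

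Let $\mathcal X$ be the double mapping cylinder of $X_1\leftarrow\tilde X\to X_2$. Since $S^n(1)\subset X$ is a homotopy equivalence, so is the map $\mathcal X\to X$ given by the normal circles.

Secondly, we compare with the Finsler diagram. For $0<t<a$, the point $z(\gamma_v(t))$ lies at parameter $\tau(t)$ on a unique normal circle. This defines $j_t:L\to\tilde X$. Along $z(S^n)$ we have $TX=TS^n\otimes\C$. By (\ref{circle}), the velocity of the circle is $q$-dual to the complex linear extension of $\tau'(t)g_{\dot\gamma}(\dot\gamma,\cdot)$. So $j_t$ extends continuously to $0\leq t\leq a$.

At the two ends, $j_t$ covers $z:M_i\to X_i$. On each sphere of unit conormals it is the restriction of an injective real linear map, so its image is the unit sphere of a positive definite real form of the complex normal space. Thus it is a homotopy equivalence on fibers.

The maps $j_t$ define a map $S^n\to\mathcal X$. Its composition with $\mathcal X\to X$ is homotopic to $z$, by straightening the path $\tau([0,a])$. So it is a homotopy equivalence. By Mather's cube theorem \cite{Ma}, the maps $L\to\tilde X$ and $M_i\to X_i$ have the same homotopy fiber as the map of double mapping cylinders. Hence they are homotopy equivalences too. We obtain a homotopy equivalence of triads
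$$k:(S^n;D_1,D_2)\to(S^n(1);D_1^h,D_2^h).$$

Thirdly, suppose $n\geq6$. As $g\leq4$, we may assume $m_1\geq2$ after renumbering. Then $D_2\simeq S^n\setminus M_1$ is simply connected and $\pi_1(M)=\pi_1(D_1)$. This group is trivial if $m_2\geq2$. If $m_2=1$, it is cyclic, and equals $H_1(S^n\setminus M_2)=\Z$. In either case its Whitehead group vanishes.

Choose a homotopy from $k$ to a diffeomorphism, transverse to $M^h\times[0,1]$. It splits $S^n\times[0,1]$ into normal cobordisms $N_1$ and $N_2$ over $D_1^h$ and $D_2^h$. By the $\pi$-$\pi$ theorem \cite[Theorem 3.3]{Wa}, surgeries away from the two ends turn $(N_1,N_1\cap N_2)$ into an $s$-cobordism of pairs. Attach to $N_2$ the trace of the surgeries on $N_1\cap N_2$. Its normal map is now a homotopy equivalence on the boundary, so it has an obstruction in $L_{n+1}(1)$. By additivity this is the obstruction of the whole homotopy, which is zero. So $N_2$ can be turned into an $h$-cobordism relative to its boundary. The $s$-cobordism theorem, applied to the common face and then to the two pieces, gives a diffeomorphism of the triads.

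Finally, suppose $n\leq5$. If $g=1$, then $M$ bounds a smooth ball. If $g=2$ and $n=3$, it is a Heegaard torus. If $g=2$ and $n=4,5$, it bounds a tubular neighborhood of a circle, or of a $2$-sphere in $S^5$, and these are unknotted. In all these cases $M$ is standard.

If $g=3$, then $n=4$, $M_i\cong\R\mathrm P^2$ and $M^h=S^3/Q_8$. A homotopy equivalence of $\R\mathrm P^2$ is homotopic to a diffeomorphism, and a fiber homotopy equivalence of circle bundles is homotopic to a linear one. So $k$ is homotopic on each pair $(D_i,M)$ to a diffeomorphism. The two diffeomorphisms are homotopic on $M$, hence isotopic there \cite{Mc}, and they can be glued. The only remaining possibility is $(g,m_1,m_2)=(4,1,1)$.

Together with Theorem \ref{topological} and the reduction at the end of Section 3, this proves the first half of Theorem \ref{main}.

\begin{theorem}\label{thm-diffeo}
Let $M$ be a special isoparametric hypersurface in any Finsler sphere of constant flag curvature $1$, and suppose its triple is not in the list (\ref{exceptions}). Then a diffeomorphism of $S^n$ carries $M$ onto an isoparametric hypersurface of $S^n(1)$ with the same triple.
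\end{theorem}

\section{Non-Randers examples and homogeneous hypersurfaces}

We now reverse the construction, using holomorphic discs as in \cite{LM}. Let $\Phi$ be any real Cartan--M\"unzner polynomial. Let $\beta$ be a smooth odd real function with periods $\pi$ and $2\pi/g$, small in the $C^\infty$ topology. Move the point $c(s)$ of each real normal circle to $c(s+i\beta(s))$. Since $\beta(s)\partial_s$ is a smooth vector field on the sphere, this embeds $S^n$ as a totally real submanifold $P=-P$ of $X$, close to the real sphere.

Consider the curves $\gamma(t)=e^{-it}u(e^{2it})$ in the ordinary cone $\R_+P$, with $u$ holomorphic in $\mathbb D$. For $\beta=0$ they are the curves $x\cos t+y\sin t$. The linearized boundary value problem has all partial indices equal to $1$, so it is surjective. By the implicit function theorem \cite{Gl}, the solutions near the unit speed great circles persist as a smooth family of dimension $2n+2$. The function $q(\gamma(t))$ is real and has at most a simple pole in $e^{2it}$. So it is a combination of $1$, $\cos2t$ and $\sin2t$. Requiring it to be $1$ imposes three independent conditions. We obtain a compact family of curves in $P$, of dimension $2n-1$ and invariant under translation of $t$. Their initial velocities form a small perturbation of the round unit tangent bundle, and so define a Finsler metric $F_\beta$.

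Along $\gamma$, the sections of $T(\R_+P)$ which extend holomorphically in $e^{2it}$ form a real vector space of dimension $n+1$, and they frame this bundle. This is clear for $\beta=0$ and is stable under perturbation. For such a section $e$, the function $\gamma\cdot e$ is a combination of $\cos t$ and $\sin t$. So those tangent to $P$ form a space $\mathbb E$ of dimension $n-1$. Counting dimensions, the variation fields of our family are
$$\R\dot\gamma\oplus(\cos t)\,\mathbb E\oplus(\sin t)\,\mathbb E.$$
Those vanishing at $t=0$ form $(\sin t)\mathbb E$, so the tangent space of the indicatrix is $\mathbb E(0)$. Hence $\ker\eta=(\cos t)\mathbb E\oplus(\sin t)\mathbb E$. This is invariant under translation of $t$. So the translation is the Reeb flow, and our curves are the geodesics of $F_\beta$. Since $(\cos t)e$ and $(\sin t)e$ are both Jacobi fields, $e$ is parallel and the flag curvature is $1$.

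Let $\tau$ be the conformal map from $\mathbb H$ onto the region above the graph of $\beta$ which fixes $0$ and commutes with the periods. For each real normal circle $c$, the curve $c(\tau(t))$ belongs to our family. Its variations through such curves are spanned by fields which vanish at a focal time, and these lie in $\ker\eta$. So these geodesics are normal to the level sets of the original function $f=-\Phi|_{S^n(1)}$, transported to $P$. They cross each level set in both directions, and along them $f$ depends only on $t$. Therefore $f$ is special for $F_\beta$.

The map $\tau$ is the welding map of Section 5. So $\beta$ can be recovered from $\iota$, that is, from the distances to and from $M_1$. In particular the family is infinite dimensional, and $F_\beta$ is reversible only for $\beta=0$. Its antipodal map is $-1$. For a Randers metric, $\psi^2=e^{2\pi W}$ is the identity only if $W=0$. Thus $F_\beta$ is not Randers when $\beta\neq0$.

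For even $g$ we may take $\beta(s)=\epsilon\sin gs$. Then $\tau(t)=t+\epsilon(e^{igt}-1)+O(\epsilon^2)$, so $a=\pi/g+2\epsilon+O(\epsilon^2)$ and $a\neq b$. The whole construction commutes with the orthogonal transformations preserving $\Phi$. This gives the second half of Theorem \ref{main}, in the following form.

\begin{theorem}\label{thm-examples}
The isoparametric family of any real Cartan--M\"unzner polynomial $\Phi$ is special for an infinite dimensional family of non-Randers metrics of constant flag curvature $1$, each invariant under the orthogonal symmetry group of $\Phi$. In particular all homogeneous hypersurfaces of the unit sphere, including those with $g=3$ and $g=6$, are homogeneous for such metrics. For even $g$, the metric can be chosen so that the focal points on a normal geodesic are not equally spaced.
\end{theorem}

\end{document}
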